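\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{facts}[equation]{Facts}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\cc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\mbf}{\mathbf}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Tors}{\mathrm{Tors}}
\newcommand{\Grpd}{\mathrm{Grpd}}
\newcommand{\pro}{\mathrm{proGrpd}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A single fundamental groupoid for a general topos}
\author{Claude}
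\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubuc associated to an arbitrary topos a localic progroupoid which represents first degree cohomology and classifies some of the locally constant objects, with some of the maps between them. We replace it by one localic groupoid, given by an action of a localic group on a zero-dimensional locale. This groupoid represents first degree cohomology, and its decidable actions form a full subcategory of the topos containing every locally constant object. We then ask whether a prodiscrete groupoid represents cohomology, as it does for locally connected topoi. For a connected pointed topos whose fundamental progroup consists of countable groups, the prodiscrete groupoid attached to this progroup does so canonically if and only if the progroup is Mittag-Leffler or pro-finitely generated. The answer is positive for every strongly compact topos. For a certain connected, locally compact metric space, no prodiscrete groupoid represents cohomology.
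\end{abstract}

\maketitle

{\sc introduction.}
In a locally connected topos $\cc{E}$, the sums of locally constant objects form a full subcategory. This is the classifying topos of a prodiscrete localic groupoid, and the continuous functors from this groupoid to a discrete group $K$ are the $K$-torsors of $\cc{E}$. The theory starts in \cite{SGA}, Expos\'e IV, and its localic form is due to Moerdijk \cite{M2}, Bunge \cite{B1} and Kennison \cite{K}, who also treats connected topoi in general.

For an arbitrary topos, Dubuc \cite{D1} constructed a localic \emph{pro}groupoid which represents torsors and whose classifying topos $\cc{G}(\cc{E})$ is generated by what he calls covering projections. Three features of the classical theorem are lost: some locally constant objects are left out, some maps between the remaining ones are left out, and a system of groupoids takes the place of one groupoid. He later showed that the groupoids of the system can be taken discrete \cite{D2}, and Hoyois \cite{H} identified the result with the $1$-truncated shape of $\cc{E}$. Bunge \cite{B2} brought in zero-dimensional locales, and again obtained a progroupoid. There are Galois theories without local connectedness for \emph{finite} locally constant objects (\cite{H}, \cite{BI}). In this paper we recover the three features for every topos, and we find out how far prodiscreteness can be kept.

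In section 1 we show that the topos of all locally constant objects split by a fixed cover is atomic (proposition \ref{atomic}). The contrary is asserted in \cite{D1}, where it is the reason for leaving objects out. Section 2 establishes a Galois correspondence for any set of decidable objects. Section 3 contains our first main result (theorem \ref{main}). \emph{Every topos $\cc{E}$ has a surjection $\cc{E}\to\beta\Pi$ to the classifying topos of a single localic groupoid $\Pi$ which represents torsors. The decidable actions of $\Pi$ generate $\beta\Pi$, and they form the full subcategory of those decidable objects of $\cc{E}$ that are covered by summands of locally constant objects.} Every topos classifies some localic groupoid \cite{JT}, so the second assertion is essential. It determines $\beta\Pi$, which is the classical topos when $\cc{E}$ is locally connected. If one starts from torsors rather than from all locally constant objects, $\Pi$ comes from an action of a product of discrete groups, and the construction is a reflection (theorem \ref{tame}).

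The tools of these sections are known. The site in section 2 is modelled on the pure/spread factorizations of Bunge and Funk \cite{BF}, the use of summands in place of components follows \cite{B2}, and the use of the Schanuel topos follows Johnstone \cite{J1}.

The rest of the paper is about prodiscrete groupoids, by which we mean limits of discrete groupoids along surjective fibrations (definition \ref{fibred}). The topos $\cc{G}(\cc{E})$ always classifies such a groupoid, but it can have more torsors than $\cc{E}$. In section 4 we prove that an inverse limit of classifying topoi of finitely generated groupoids has no torsors except those coming from the system (theorem \ref{fg}). The continuity theorems for shape in \cite{H}, \cite{Le} and \cite{Ge} hold in all degrees, but require proper or perfect transition morphisms. Ours is in degree one and has no such requirement. In section 5 we construct torsors which do not come from the system. This gives our second main result (theorem \ref{dichotomy}). \emph{A progroup of countable groups has the same torsors as its classifying topos if and only if it is Mittag-Leffler or pro-finitely generated.} In section 6 we apply this to fundamental progroupoids (theorems \ref{compact} and \ref{sharp}).

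\vspace{1ex}

\emph{The locally connected, compact and general cases.}

For a locally connected topos, one prodiscrete groupoid both represents torsors and classifies the locally constant objects. For a strongly compact topos, such as the sheaves on any compact Hausdorff space, a prodiscrete groupoid still represents torsors. For a connected second countable space, the Mittag-Leffler condition and finite generation, which account for these two cases, are the only ways in which $\cc{G}(\cc{E})$ can have the right torsors. The two cases cannot be combined: no prodiscrete groupoid represents the torsors on the wedge of a solenoid and a suitable infinite graph (example \ref{wedge}). Hence the groupoids of section 3 cannot be taken prodiscrete in general.

\vspace{1ex}

{\sc context.}
We work over the category $\cc{S}$ of sets, with the axiom of choice. Topoi are Grothendieck topoi, their limits are bilimits, and $\gamma$ denotes the morphism to $\cc{S}$. Groups and groupoids are discrete unless they are called localic or prodiscrete. We write $\beta\mbf{G}$ for the topos of equivariant sheaves of a localic groupoid, and $\Grpd[\mbf{G},K]$ for the category of continuous functors and continuous natural transformations. For a group $K$ we have $\Tors^K(\cc{E})\simeq\Top[\cc{E},\beta K]$. A $K$-torsor $T$ is \emph{induced} from a $K'$-torsor $T'$ if there is a map $T'\to T$ which is equivariant for some homomorphism $K'\to K$.

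A \emph{summand} is a complemented subobject. An object is \emph{decidable} if its diagonal is a summand. Decidable objects are stable under finite limits, sums, subobjects and inverse images. Being a summand is a local property. Thus locally constant objects are decidable, and so is the quotient of any object by a complemented equivalence relation (see \cite{BI}, sections 1 and 2). A locale is \emph{zero-dimensional} if its complemented opens form a base. We use from \cite{JT} that open surjections are stable under pullback and are of effective descent.

\tableofcontents

\section{Locally constant objects and torsors}

Let $\cc{U}=\{U_i\}_{i\in I}$ be a cover of $1$ in a topos $\cc{E}$. An object $X$ is \emph{split} by $\cc{U}$ if there are sets $S_i$ and isomorphisms $\theta_i\colon\gamma^*S_i\times U_i\to X\times U_i$ over $U_i$. It is \emph{locally constant} if some cover splits it. The triples $(X,\{S_i\},\{\theta_i\})$ are the objects of Bunge's push-out topos $\cc{P}_{\cc{U}}$, and the functor sending a triple to $X$ is an inverse image functor. Equivalently, $\cc{P}_{\cc{U}}$ is the category of families $\{S_i\}$ with a descent datum on $\{\gamma^*S_i\times U_i\}$, and its colimits and finite limits are computed on the sets $S_i$ (\cite{B1}; \cite{D1}, section 2).

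\begin{proposition}\label{atomic}
For every topos $\cc{E}$ and every cover $\cc{U}$, the topos $\cc{P}_{\cc{U}}$ is atomic.
\end{proposition}
\begin{proof}
Take an object as above, and let $S=\sum_i S_i$. An element $x\in S_i$ gives a map $U_i\to X$. For $x\in S_i$ and $y\in S_j$, let $W_{xy}\subset U_i\times U_j$ be the pullback of the two corresponding maps. For fixed $x$ and $j$ we have $U_i\times U_j=\sum_{y\in S_j}W_{xy}$, and over $W_{xy}$ the descent datum sends $x$ to $y$. So the descent datum restricts to a subset $R\subset S$ if and only if
$$x\in R \ \text{ and } \ W_{xy}\neq 0 \quad\Longrightarrow\quad y\in R .$$
The relation $W_{xy}\neq0$ is symmetric. Hence the subobjects are exactly the unions of classes of the equivalence relation which it generates, and every object is a sum of atoms.
\end{proof}

The relation used in \cite{D1}, section 3, is finer than this one, since it asks that the whole bijection $S_i\to S_j$ be constant somewhere. This is why its classes need not be subobjects.

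\begin{corollary}\label{setL}
There is a set $\cc{L}$ of locally constant objects of $\cc{E}$ such that every locally constant object is a sum of members of $\cc{L}$.
\end{corollary}
\begin{proof}
Fix a set of nonzero generators of $\cc{E}$. Every locally constant object is split by a cover $\cc{U}$ which is a subset of this set. The atoms of $\cc{P}_{\cc{U}}$ are quotients of generators of $\cc{P}_{\cc{U}}$, so they form a set up to isomorphism. Take their underlying objects, for all such $\cc{U}$.
\end{proof}

\begin{proposition}\label{setT}
There is a set $\cc{T}=\{T_a\}$ of torsors in $\cc{E}$, under groups $K_a$, such that every torsor is induced from some $T_a$.
\end{proposition}
\begin{proof}
Fix a set of generators. Let $\kappa$ be an infinite cardinal which bounds the number of generators and the number of subobjects of any product of two generators. A $K$-torsor is given by a cocycle $c_{ij}\colon U_i\times U_j\to\gamma^*K$ on a cover by distinct generators. Each $c_{ij}$ has at most $\kappa$ nonzero fibres, so the cocycle takes its values in a subgroup of cardinality at most $\kappa$. Up to isomorphism there is only a set of such groups, covers and cocycles.
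\end{proof}

\begin{definition}\label{covering}
A \emph{covering} of $\cc{E}$ is a decidable object which receives an epimorphic family of maps from summands of locally constant objects. It is \emph{tame} if it receives such a family from summands of torsors. Both classes are regarded as full subcategories of $\cc{E}$.
\end{definition}

\begin{remark}\label{cptame}
Every locally constant object is a covering. If $G$ is a groupoid, each representable object of $\beta G$ is a summand of a torsor: extend it by the trivial torsor on the other components. So for any $f\colon\cc{E}\to\beta G$, all the objects $f^*A$ are tame coverings. The covering projections of \cite{D1} have this form (\cite{D2}, theorems 7.7 and 7.8).
\end{remark}

\section{The topos generated by a set of decidable objects}

Let $\cc{X}$ be a set of decidable objects of $\cc{E}$. Let $\cc{C}\subset\cc{E}$ be the full subcategory of summands of finite products of members of $\cc{X}$. It is essentially small. It is closed under finite limits, because the equalizer of two maps into a decidable object is a summand. We give $\cc{C}$ the subcanonical topology whose covers are the families that are epimorphic in $\cc{E}$.

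Let $\cc{F}$ be the topos of sheaves and $y\colon\cc{C}\to\cc{F}$ the Yoneda embedding. The inclusion of $\cc{C}$ in $\cc{E}$ is left exact and preserves covers, so it defines a morphism
$$q\colon\cc{E}\longrightarrow\cc{F},\qquad q^*yC=C .$$
An \emph{$\cc{X}$-covering} is a decidable object of $\cc{E}$ which receives an epimorphic family from objects of $\cc{C}$.

\begin{proposition}\label{correspondence} $ $

1. The morphism $q$ is a surjection, and the objects $yC$ are decidable.

2. The functor $q^*$ is an equivalence from the full subcategory of decidable objects of $\cc{F}$ to the full subcategory of $\cc{X}$-coverings of $\cc{E}$.
\end{proposition}
\begin{proof}
1. A subobject of $yC$ is generated by a sieve on $C$, and its inverse image is the union of the images of the maps in the sieve. If this union is $C$, the sieve covers and the subobject is $yC$. Since the $yC$ generate, $q^*$ sends proper subobjects to proper subobjects. Hence it is faithful and conservative.

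The functor $y$ preserves finite limits and epimorphic families, including the empty cover of $0$. So it preserves complements, and $yC$ is decidable.

2. We claim that $\Hom(F,D)\to\Hom(q^*F,q^*D)$ is bijective for all $F$ when $D$ is decidable. Both sides turn colimits in $F$ into limits, so we may take $F=yC$. Injectivity follows from 1.

Let $s\colon C\to q^*D$, and choose an epimorphic family $yC_k\to D$. Since $q^*D$ is decidable, $W_k=C\times_{q^*D}C_k$ is a summand of $C\times C_k$, and so it lies in $\cc{C}$. The maps $W_k\to C$ form a cover. The composites $yW_k\to yC_k\to D$ agree on the objects $y(W_k\times_C W_l)$, because they agree after applying $q^*$. They glue to a map $yC\to D$ whose inverse image is $s$. This proves the claim.

It is clear that $q^*D$ is an $\cc{X}$-covering. Conversely, let $X$ be decidable and let $C_k\to X$ be an epimorphic family with $C_k\in\cc{C}$. Each $R_{kl}=C_k\times_X C_l$ is a summand of $C_k\times C_l$. Put $Y=\sum_k yC_k$. Then $R=\sum_{k,l}yR_{kl}$ is a summand of $Y\times Y$. It is an equivalence relation, since $q^*R$ is one and $q$ is a surjection. The quotient $Y/R$ is decidable, and $q^*(Y/R)\cong X$.
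\end{proof}

\begin{proposition}\label{universal}
Let $\cc{H}$ be a topos generated by decidable objects. Then composition with $q$ is a full and faithful functor $\Top[\cc{F},\cc{H}]\to\Top[\cc{E},\cc{H}]$. A morphism $f$ lies in its essential image if $f^*$ sends the objects of some generating family to $\cc{X}$-coverings.
\end{proposition}
\begin{proof}
Choose a small full generating subcategory $\cc{D}\subset\cc{H}$ of decidable objects, closed under finite limits. Morphisms into $\cc{H}$ correspond to left exact functors on $\cc{D}$ which preserve epimorphic families, and such functors have decidable values. The first assertion therefore follows from proposition \ref{correspondence}.

Under the hypothesis on $f$, each $f^*D$ with $D\in\cc{D}$ is decidable and is covered by $\cc{X}$-coverings, so it is an $\cc{X}$-covering. Thus $f^*|_{\cc{D}}$ lifts along $q^*$. The lift is left exact and preserves epimorphic families, since $q^*$ reflects finite limits and epimorphic families.
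\end{proof}

\begin{remark}\label{unique}
Let $q'\colon\cc{E}\to\cc{F}'$ be a surjection such that $q'^*$ restricts to an equivalence from a full generating subcategory of $\cc{F}'$ onto $\cc{C}$. Then $\cc{F}'$ and $\cc{E}$ induce the same topology on $\cc{C}$. By the comparison lemma, $q'$ is equivalent to $q$.
\end{remark}

\section{The fundamental groupoid of a topos}

We write $\Gamma\ltimes Z$ for the localic groupoid of an action of a localic group $\Gamma$ on a locale $Z$. Its locale of objects is $Z$, and its locale of arrows is $\Gamma\times Z$.

Let $\cc{A}$ be a connected atomic topos with a point $p$. By \cite{JT}, VII.4 and VIII.3, the point is an open surjection, and $\cc{S}\times_{\cc{A}}\cc{S}=Sh(\Gamma)$, where $\Gamma$ is the localic group of automorphisms of $p$.

\begin{proposition}\label{action}
Let $g\colon\cc{F}\to\cc{A}$ be a morphism such that the summands of the objects $g^*A$ generate $\cc{F}$. Then $\cc{F}\times_{\cc{A}}\cc{S}=Sh(Z)$ for a zero-dimensional locale $Z$ with an action of $\Gamma$, and the projection $r\colon Sh(Z)\to\cc{F}$ induces an equivalence $\cc{F}\simeq\beta(\Gamma\ltimes Z)$.
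\end{proposition}
\begin{proof}
The morphism $g$ is localic, so its pullback along $p$ is a locale $Z$, and $r$ is an open surjection. The kernel groupoid of $r$ is the base change along $g$ of the kernel groupoid of $p$. Since
$$Sh(Z)\times_{\cc{F}}Sh(Z)\simeq\cc{S}\times_{\cc{A}}Sh(Z)\simeq Sh(\Gamma\times Z),$$
it is the groupoid of an action of $\Gamma$. Descent along $r$ gives the equivalence.

A subobject $P\subset g^*A$ gives a subobject $r^*P$ of the constant sheaf on $p^*A$, that is, a family of opens $P_a\subset Z$ indexed by $a\in p^*A$. By the construction of pullbacks of locales (\cite{JT}, chapter VI), the frame of $Z$ is generated by the stalk $p^*g_*\Omega$, that is, by all the opens $P_a$.

Now $P$ is covered by maps $P'\to P$ with $P'$ a summand of some $g^*A'$. Since $g^*A$ is decidable, the graph $Q$ of such a map is a summand of $g^*(A'\times A)$. The opens $Q_{(a',a)}$ are complemented, and $P_a$ is their union over all $Q$ and $a'$. So $Z$ is zero-dimensional.
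\end{proof}

We use two choices of $\cc{A}$. The first is the Schanuel topos, which classifies infinite decidable objects (\cite{J2}, D3.4). Its point $\bb{N}$ has the localic group of permutations $\Aut(\bb{N})$ as automorphism group. The second is a product $\prod_a\beta K_a$, which is the classifying topos of the prodiscrete localic group $\prod_aK_a$ \cite{M2}.

\begin{theorem}\label{main}
Let $\cc{E}$ be any topos. There are a localic groupoid $\Pi=\Gamma\ltimes Z$, with $\Gamma=\Aut(\bb{N})$ and $Z$ zero-dimensional, and a surjection $q\colon\cc{E}\to\beta\Pi$, with the following properties.

1. The decidable objects generate $\beta\Pi$, and $q^*$ is an equivalence from their full subcategory onto the category of coverings of $\cc{E}$. In particular, all locally constant objects of $\cc{E}$ and all maps between them come from $\beta\Pi$. This property determines the surjection $q$ up to equivalence.

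2. For every group $K$ the canonical functors are equivalences
$$\Grpd[\Pi,K]\simeq\Tors^K(\beta\Pi)\simeq\Tors^K(\cc{E}).$$
Moreover, $\Top[\beta\Pi,\cc{H}]\simeq\Top[\cc{E},\cc{H}]$ whenever $\cc{H}$ is a limit of classifying topoi of groupoids.

3. The topos $\beta\Pi$ is pseudofunctorial in $\cc{E}$. If $\cc{E}$ is locally connected, it is the classical topos of sums of locally constant objects.
\end{theorem}

\begin{theorem}\label{tame}
Theorem \ref{main} also holds with tame coverings in place of coverings, with covering projections in place of locally constant objects in 1, and with $\Gamma$ a localic product of discrete groups. In this case $q$ is the reflection of $\cc{E}$ into the full sub-2-category of topoi generated by summands of torsors.
\end{theorem}

\begin{proof}[Proof of both theorems]
We apply section 2 with $\cc{X}=\cc{L}\cup\cc{T}$ in the first case, and with $\cc{X}=\cc{T}$ in the second. Locally constant objects and torsors are both stable under finite products. A torsor induced from $T_a$ is covered by the translates of the given map from $T_a$. So, by \ref{setL} and \ref{setT}, the $\cc{X}$-coverings are the coverings in the first case and the tame coverings in the second.

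In the first case, $N=\gamma^*\bb{N}+\sum_{X\in\cc{X}}yX$ is an infinite decidable object of $\cc{F}$. Let $g$ be its classifying morphism to the Schanuel topos. Each $yC$ is a summand of a finite power of $N$. In the second case, the objects $yT_a$ are $K_a$-torsors by proposition \ref{correspondence}. Let $g\colon\cc{F}\to\prod_a\beta K_a$ classify them. In both cases proposition \ref{action} applies, and gives $\cc{F}\simeq\beta\Pi$.

1. This is proposition \ref{correspondence} together with remark \ref{unique}.

2. For a groupoid $G$ we have $\Top[\cc{F},\beta G]\simeq\Top[\cc{E},\beta G]$, by \ref{cptame} and \ref{universal}. This equivalence passes to limits, and it includes $\Tors^K(\cc{F})\simeq\Tors^K(\cc{E})$.

A continuous functor $\Pi\to K$ is the same thing as a $\Pi$-equivariant structure on the trivial $K$-torsor over $Z$, and continuous natural transformations are the equivariant morphisms. It remains to show that $r^*T$ has a global section for every torsor $T$ of $\cc{F}$. Since $T$ receives a map from some $yT_a$, we may take $T=yT_a$. In the second case $r^*yT_a$ is trivial by construction. In the first case it is a summand of $r^*N=\gamma^*\bb{N}$ with global support, that is, a sequence of complemented opens $V_n$ covering $Z$. The opens $V_n\setminus\bigcup_{m<n}V_m$ form a partition of $Z$, which defines a section.

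3. Inverse images preserve coverings and tame coverings. So for $h\colon\cc{E}'\to\cc{E}$ the composite $qh$ factors through the morphism $q'$ of $\cc{E}'$, uniquely up to a unique isomorphism, by proposition \ref{universal}. This gives pseudofunctoriality.

If $\cc{E}$ is locally connected, the sums of locally constant objects form a topos generated by summands of torsors. It is a full subcategory of $\cc{E}$ closed under summands, and its inclusion is an inverse image functor (\cite{M2}, \cite{B1}). Thus it contains $\cc{C}$ as a full generating subcategory, and remark \ref{unique} applies.

Finally, in the second case $\cc{F}$ is generated by summands of torsors. If $\cc{H}$ is so generated, then every $f\colon\cc{E}\to\cc{H}$ satisfies the hypothesis of proposition \ref{universal}. Hence $q$ is the reflection.
\end{proof}

\section{Torsors on the classifying topos of a progroupoid}

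From now on a \emph{progroupoid} $G$ is a system of groupoids $G_i$, indexed by a directed poset, with essentially surjective transition functors $f_{ji}\colon G_j\to G_i$ for $j\geq i$. We take $\beta G_i$ to be the topos of presheaves on $G_i$, and put $\beta G=\lim\beta G_i$, with projections $\lambda_i$. For each group $K$ there is a functor
$$\Phi_K\colon\ \pro[G,K]=\colim_i\Tors^K(\beta G_i)\longrightarrow\Tors^K(\beta G).$$

\begin{definition}
The progroupoid $G$ is \emph{recoverable} if $\Phi_K$ is an equivalence for every group $K$.
\end{definition}

Progroups with surjective transition maps are recoverable \cite{M2}.

\begin{facts}\label{facts} $ $

1. An object $F$ of $\beta G$ is a system of objects $F_i=\lambda_{i*}F$ with coherent isomorphisms $F_i\cong f_{ji*}F_j$, and $F\cong\colim_i\lambda_i^*F_i$ (\cite{SGA}, Expos\'e VI, 8; \cite{Lu}, 6.3.3).

2. We call the elements of $F_i(x)$ \emph{sections}. Each arrow $f_{ji}y\to x$ gives a map $F_i(x)\to F_j(y)$, which we call a \emph{restriction to level $j$}. By 1, a section is the same thing as a compatible family of restrictions to level $j$. A \emph{subsystem} of $F$ is a family of subobjects $P_i\subset F_i$ stable under restrictions. It is a subobject of $F$ in $\beta G$ if and only if it is \emph{closed}, that is, it contains every section all of whose restrictions to some level lie in it.

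3. Since the $f_{ji}$ are essentially surjective, the empty presheaves form an object of $\beta G$. Thus $\lambda_{i*}0=0$, and $\lambda_i^*A=0$ implies $A=0$. As $\beta G_i$ is Boolean, $\lambda_i$ is a surjection.
\end{facts}

\begin{definition}\label{fibred}
A progroupoid is \emph{fibred} if each $f_{ji}$ is surjective on objects and every arrow with source $f_{ji}y$ lifts to an arrow with source $y$. A \emph{prodiscrete groupoid} is the localic limit of a fibred progroupoid.
\end{definition}

With one object, these are the prodiscrete groups of \cite{M2}. We claim no novelty for the next proposition. Its first part is the usual fibrant replacement, and for the second compare \cite{K}, 4.18.

\begin{proposition}\label{replace} $ $

1. Every progroupoid is levelwise equivalent to a fibred one.

2. If $G$ is fibred, with limit $\mbf{G}$, then $\beta\mbf{G}\simeq\beta G$ and $\Grpd[\mbf{G},K]\simeq\Tors^K(\beta G)$.
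\end{proposition}
\begin{proof}
1. Let $G'_i$ be the groupoid of families of objects $x_k\in G_k$, for $k\leq i$, with coherent isomorphisms $f_{lk}x_l\cong x_k$. The evident functors $G_i\to G'_i$ are equivalences, natural in $i$. The forgetful functors $G'_j\to G'_i$ lift arrows, by transport of structure. Being essentially surjective, they are then surjective on objects.

2. Let $O_i$ be the set of objects of $G_i$, let $L=\lim O_i$ in locales, and let $R_i\in\beta G_i$ be the sum of all the representables. Then $\cc{S}_{/O_i}=(\beta G_i)_{/R_i}$, and so
$$Sh(L)=\lim_i\,(\beta G)_{/\lambda_i^*R_i}.$$
The lifting condition says that $R_j\to f_{ji}^*R_i$ is an epimorphism, so the transition morphisms here are open surjections. In a cofiltered system with this property the projections are open surjections (\cite{M1}, theorem 5.1). Hence $Sh(L)\to\beta G$ is an open surjection. Its kernel groupoid is $\mbf{G}$, because limits commute. By descent, $\beta\mbf{G}\simeq\beta G$.

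As in the proof of theorem \ref{main}, it remains to see that every torsor $T$ over $L$ is trivial. Apply \ref{facts} to the system of sets $O_i$, for which $T_i(x)=\prod_{f_{ji}y=x}T_j(y)$. The pairs $(i,x)$ with $T_i(x)\neq\emptyset$ form a closed subsystem of $1$ through which $T\to1$ factors. So they are all the pairs, and $T$ has a global section.
\end{proof}

\begin{construction}\label{filtration}
For a subsystem $P$ of $F$ and $l\geq j$, let $P_{j,l}\subset F_j$ consist of the sections all of whose restrictions to level $l$ lie in $P$. These subobjects increase with $l$, and $P_{j,j}=P_j$. Since the indices are directed, the unions $P_j^+=\bigcup_lP_{j,l}$ form a subsystem. It equals $P$ exactly when $P$ is closed.

Now let $A\in\beta G_i$ and $F=\lambda_i^*A$, and keep only the indices $j\geq i$. By \ref{facts}, 3, the units embed the objects $A^0_j=f_{ji}^*A$ as a subsystem of $F$. For an ordinal $\alpha>0$ put
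$$A^{<\alpha}=\bigcup_{\xi<\alpha}A^\xi,\qquad A^\alpha=(A^{<\alpha})^+ .$$
This chain stops at a subobject $P$ of $F$. The unit $A\to\lambda_{i*}F$ factors through $\lambda_{i*}P$, so $P=F$ by adjunction. If $A$ is a group object, all the $A^\alpha_j$, $A_j^{<\alpha}$ and $(A^{<\alpha})_{j,l}$ are subgroups of $F_j$.
\end{construction}

\begin{proposition}\label{sections}
Suppose that each $G_j$ has finitely many components.

1. For $A\in\beta G_i$, the map $\colim_j\Hom(1,f_{ji}^*A)\to\Hom(1,\lambda_i^*A)$ is bijective. In particular, $\Phi_K$ is full and faithful.

2. If $T\to1$ is an epimorphism in $\beta G$, then so is $T_j\to1$ for all large $j$.
\end{proposition}
\begin{proof}
1. The map is injective by \ref{facts}, 3. A global section of $F=\lambda_i^*A$ is a compatible family of global sections $s_j$ of the $F_j$. Let $\alpha$ be the least ordinal such that $s_j$ lies in $A_j^\alpha$ for some $j$, and suppose $\alpha>0$. In each $\beta G_j$, a global section of a directed union of subobjects lies in one of them. So $s_j$ lies in some $(A^{<\alpha})_{j,l}$. Then $s_l$ lies in $A^{<\alpha}_l$, and hence in $A_l^\xi$ for some $\xi<\alpha$. This contradiction shows that $\alpha=0$, which is surjectivity.

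The morphisms between two $K$-torsors $P,P'$ are the global sections of $(P\times P')/K$, and this object is preserved by inverse images. The assertion on $\Phi_K$ follows.

2. Let $V_j$ be the finite set of components of $G_j$ on which $T_j$ is empty. These sets form an inverse system. If none is empty, there is a compatible family $v_j\in V_j$. The pairs $(j,x)$ with $x\notin v_j$ then form a proper subsystem of $1$. It is closed, because for $x\in v_j$ and $y\in v_l$ there is an arrow $f_{lj}y\to x$. The epimorphism $T\to1$ factors through it, which is impossible.
\end{proof}

A groupoid is \emph{finitely generated} if it has finitely many components and its vertex groups are finitely generated.

\begin{theorem}\label{fg}
Every progroupoid of finitely generated groupoids is recoverable.
\end{theorem}
\begin{proof}
A \emph{reduction} of a torsor under a group object $H$ to a subgroup $H'$ is a subobject which is an $H'$-torsor. We first observe:

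$(*)$ In $\beta G_j$, a torsor under a directed union of subgroups has a reduction to one of them.

Indeed, we may treat the finitely many components separately, and assume that $G_j$ is a group with generators $g_1,\dots,g_n$. Choose an element $t$ of the torsor, and write $tg_k=h_kt$. Some member $H'$ of the union contains all the $h_k$. The orbit $H't$ is stable under each $g_k^{\pm1}$, so it is a reduction.

By proposition \ref{sections}, 1, we need only show that any $K$-torsor $T$ of $\beta G$ comes from some $\beta G_j$. Apply construction \ref{filtration} to the constant group $A=\gamma^*K$. Direct images are left exact, so by proposition \ref{sections}, 2, the object $T_j$ is an $F_j$-torsor for large $j$. Let $\alpha$ be the least ordinal such that, for some such $j$, the torsor $T_j$ has a reduction to $A_j^\alpha$.

Suppose $\alpha>0$. By $(*)$, $T_j$ has a reduction $P$ to some $(A^{<\alpha})_{j,l}$. Restriction to level $l$ carries this subgroup into $A^{<\alpha}_l$. So the image of $f_{lj}^*P\to T_l$, multiplied by $A_l^{<\alpha}$, is a reduction of $T_l$ to $A_l^{<\alpha}$. By $(*)$ again, $T_l$ has a reduction to $A_l^\xi$ for some $\xi<\alpha$, a contradiction.

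So $\alpha=0$, and there is a $K$-torsor $P\subset T_j$ in $\beta G_j$. The adjoint map $\lambda_j^*P\to T$ is equivariant, hence an isomorphism.
\end{proof}

\begin{remark}
It is asked in \cite{D1}, section 6, whether $\beta(\lim G_i)\to\beta G$ is always an equivalence. It is not. The progroup $(2^n\bb{Z})_n$ has trivial limit, while by theorem \ref{fg} its classifying topos has $H^1(-,\bb{Z})=\bb{Z}[1/2]$. By proposition \ref{replace}, the comparison becomes an equivalence after a levelwise change of the system.
\end{remark}

\section{Torsors which do not come from the system}

In this section $G$ is a progroup, and $H^i_j$ denotes the image of $G_j$ in $G_i$.

\begin{definition}
The progroup $G$ is \emph{Mittag-Leffler} if for each $i$ the family $(H^i_j)_{j\geq i}$ has a least member. It is \emph{pro-finitely generated} if for each $i$ some $H^i_j$ is contained in a finitely generated subgroup of $G_i$.
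\end{definition}

The first condition says that $G$ is isomorphic to a progroup with surjective transition maps. The second says that every morphism from $G$ to a group factors through a finitely generated group. By cofinality, this means that $G$ is isomorphic to a progroup of finitely generated groups.

The topos $\beta G_j$ consists of right $G_j$-sets, and the forgetful functors define a point $p$ of $\beta G$. The object $E_j=\lambda_j^*G_j$ is a left $G_j$-torsor with stalk $p^*E_j=G_j$, and $f_{ji}$ gives an equivariant map $E_j\to E_i$. A torsor lies in the essential image of $\Phi_K$ if and only if it is induced from some $E_j$. By \ref{facts}, 1, we have $p^*F=\colim_j\Hom(E_j,F)$. This has two consequences.

\begin{facts}\label{stalks} $ $

1. Every torsor of $\beta G$ receives a map from $E_n$ for all large $n$.

2. The stalk $G_n\to S$ of a map $E_n\to\gamma^*S$ is constant on some $H^n_l$.
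\end{facts}

We describe maps in $\beta G$ by means of variables, and use the same letter for a map and for its stalk.

\begin{construction}\label{exotic}
Fix an index $i$, an increasing sequence of subgroups $A_k$ with union $G_i$, and a sequence of indices $j_k\geq i$. Put $B_k=H^i_{j_k}$. The projection $G_i\to G_i/B_k$ is invariant under the right action of $G_{j_k}$. Applying $\lambda_{j_k}^*$, we obtain a map
$$z_k\colon E_i\longrightarrow\gamma^*(G_i/B_k),$$
equivariant for the left actions of $G_i$, with stalk $e\mapsto eB_k$.

Let $M$ be the free abelian group on the left $G_i$-set $\sum_kG_i/A_k\times G_i/B_k$, with basis elements $[a,b]_k$, and let $K=M\rtimes G_i$. For $g\in G_i$ define $c(g,-)\colon E_i\to\gamma^*K$ by $c(g,e)=(m(g,e),g)$, where
$$m(g,e)=\sum_k\Big([A_k,\,z_k(ge)]_k-[gA_k,\,z_k(ge)]_k\Big).$$
The terms with $g\in A_k$ vanish. So only finitely many $z_k$ occur for each $g$, and the map is well defined. We have $m(gh,e)=m(g,he)+g\,m(h,e)$, that is,
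$$c(gh,e)=c(g,he)\,c(h,e).$$
Hence $G_i$ acts on $\gamma^*K\times E_i$ by $g(x,e)=(x\,c(g,e)^{-1},ge)$. By descent along $E_i\to1$, the quotient is a $K$-torsor $T$. Sending $e$ to the class of $(1,e)$ gives a map $\tau\colon E_i\to T$ with $\tau(ge)=c(g,e)\tau(e)$.
\end{construction}

\begin{proposition}\label{test}
Suppose that $T$ is induced from a $K'$-torsor $T'$. Let $n\geq i$, let $\tau'\colon E_n\to T'$ be any map, and define $c'(g,-)\colon E_n\to\gamma^*K'$ by $\tau'(ge)=c'(g,e)\tau'(e)$ for $g\in G_n$. Then there is $l_0\geq n$ with the following property.

If $g\in H^n_{l_0}$, if $H^n_l\subset H^n_{l_0}$, and if the stalk of $c'(g,-)$ is constant on $H^n_l$, then $H^i_l\subset B_k$ for every $k$ such that $f_{ni}(g)\notin A_k$.
\end{proposition}
\begin{proof}
Let $h\colon T'\to T$ be equivariant for $\phi\colon K'\to K$. Denote by a bar the maps $G_n\to G_i$ and $E_n\to E_i$. There is a map $b\colon E_n\to\gamma^*K$ with $h\tau'(e)=b(e)\tau(\bar e)$. Computing $h\tau'(ge)$ in two ways, we find
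$$\phi(c'(g,e))\,b(e)=b(ge)\,c(\bar g,\bar e).$$
Pass to stalks, and choose $l_0$ such that $b$ has a constant value $b_0$ on $H^n_{l_0}$. For $g,e\in H^n_{l_0}$ we get
$$c(\bar g,\bar e)=b_0^{-1}\phi(c'(g,e))\,b_0 .$$
So under the stated hypotheses $m(\bar g,\bar e)=m(\bar g,1)$ for all $e\in H^n_l$. If $\bar g\notin A_k$, the two basis elements in the $k$-th term are distinct, and comparison of the $k$-th terms gives $\bar g\bar eB_k=\bar gB_k$. Thus $\bar e\in B_k$.
\end{proof}

\begin{proposition}\label{many}
Let $G$ be a progroup of countable groups which is neither Mittag-Leffler nor pro-finitely generated.

1. There is a torsor in $\beta G$ which is not induced from any $E_n$.

2. Suppose also that for each $n$ there is a countable set $\Lambda_n$ of indices $\geq n$ such that every $H^n_j$ contains some $H^n_l$ with $l\in\Lambda_n$. Then for any countable set of torsors in $\beta G$ there is a torsor induced from none of them.
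\end{proposition}
\begin{proof}
If either defining condition holds at an index, it holds at all smaller ones, by taking images. So there is an index $i$ at which both fail. Write $G_i$ as the union of an increasing sequence of finitely generated subgroups $A_k$. Then no $H^i_l$ is contained in any $A_k$, and no $H^i_l$ is least. It remains to choose the indices $j_k$ in construction \ref{exotic}.

1. Since $G_i$ is countable, we can choose them so that $\bigcap_kB_k=\bigcap_jH^i_j$. Suppose that $T$ is induced from $E_n$. We may assume $n\geq i$. Apply proposition \ref{test} with $\tau'=\mathrm{id}$, so that $c'(g,e)=g$, and with $l=l_0$. For every $k$ there is some $g\in H^n_{l_0}$ whose image is not in $A_k$. Hence $H^i_{l_0}\subset B_k$ for every $k$. This makes $H^i_{l_0}$ least, a contradiction.

2. We may assume that the given set is not empty. For each of its members $T'$ choose $n\geq i$ and $\tau'\colon E_n\to T'$. List all the pairs $(T',l')$ with $l'\in\Lambda_n$ in a sequence, allowing repetitions. For the $k$-th pair choose successively
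\begin{itemize}
\item an element $g\in H^n_{l'}$ with $f_{ni}(g)\notin A_k$,
\item an index $l\geq l'$ such that the stalk of $c'(g,-)$ is constant on $H^n_l$,
\item an index $j_k$ such that $H^i_l\not\subset H^i_{j_k}=B_k$.
\end{itemize}
Suppose that the resulting torsor $T$ is induced from a member $T'$. Take $l_0$ as in proposition \ref{test}, and $l'\in\Lambda_n$ with $H^n_{l'}\subset H^n_{l_0}$. The choices made for the pair $(T',l')$ contradict that proposition.
\end{proof}

From the case of surjective progroups, theorem \ref{fg} and proposition \ref{many}, 1, we obtain:

\begin{theorem}\label{dichotomy}
A progroup of countable groups, indexed by any directed set, is recoverable if and only if it is Mittag-Leffler or pro-finitely generated. \qed
\end{theorem}

\begin{remark}\label{uncountable}
Countability cannot be dropped. Let $D=(2^n\bb{Z})_n$, and let $S$ be the discrete group of all permutations of $\bb{N}$. The progroup $D\times S$ satisfies neither condition, but it is recoverable. Indeed, a torsor of $\beta(D\times S)=\beta D\times\beta S$ is a torsor $T$ of $\beta D$ with an action of $S$ by automorphisms. By theorem \ref{fg}, $T=\lambda_n^*P$ for some torsor $P$, and $\Aut(T)$ is the increasing union of the groups $\Aut(f_{mn}^*P)$. The group $S$ is not the union of an increasing sequence of proper subgroups \cite{MN}, so it acts through one of these groups.
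\end{remark}

\section{The representation of torsors by prodiscrete groupoids}

The pairs formed by a groupoid $H$ and a morphism $f\colon\cc{E}\to\beta H$ make up a cofiltered $(2,1)$-category. The corresponding pro-object of groupoids is the fundamental progroupoid $\pi_1(\cc{E})$, and $\cc{G}(\cc{E})=\beta\pi_1(\cc{E})$ (\cite{D2}, section 8; \cite{H}, section 2). By theorem \ref{main}, 2, it is determined by $\Pi$, since $\pi_1(\beta\Pi)\simeq\pi_1(\cc{E})$.

We may keep only the pairs with $f$ surjective, by discarding components of $H$, and we may reindex by a directed poset (\cite{Lu}, 5.3.1.16). Then $\pi_1(\cc{E})$ is a progroupoid in the sense of section 4. By proposition \ref{replace} there is a prodiscrete groupoid $\mbf{G}(\cc{E})$ whose classifying topos is $\cc{G}(\cc{E})$. The canonical morphism $\upsilon\colon\cc{E}\to\cc{G}(\cc{E})$ gives functors
$$\upsilon^*\colon\ \Grpd[\mbf{G}(\cc{E}),K]\simeq\Tors^K(\cc{G}(\cc{E}))\longrightarrow\Tors^K(\cc{E}).$$

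\begin{definition}
A localic groupoid $\mbf{H}$ \emph{represents the torsors} of $\cc{E}$ if there are equivalences $\Grpd[\mbf{H},K]\simeq\Tors^K(\cc{E})$, pseudonatural on the 2-category of groups regarded as groupoids. We say that $\mbf{G}(\cc{E})$ represents them \emph{canonically} if the functors $\upsilon^*$ are equivalences.
\end{definition}

The composite $\upsilon^*\Phi_K$ is an equivalence, by the definition of $\pi_1(\cc{E})$. So $\mbf{G}(\cc{E})$ represents torsors canonically if and only if $\pi_1(\cc{E})$ is recoverable.

A topos is \emph{strongly compact} if its global sections functor preserves filtered colimits. Coherent topoi and topoi of sheaves on compact Hausdorff spaces are examples (\cite{MV}, chapter III).

\begin{theorem}\label{compact}
If $\cc{E}$ is strongly compact, the prodiscrete groupoid $\mbf{G}(\cc{E})$ represents its torsors canonically.
\end{theorem}
\begin{proof}
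Let $f\colon\cc{E}\to\beta H$. For a subgroupoid $A\subset H$ generated by finitely many arrows, let $N_A(x)$ be the set of arrows from $x$ to objects of $A$, modulo composition with arrows of $A$. Then $(\beta H)_{/N_A}\simeq\beta A$, and the filtered colimit of the $N_A$ is $1$. So some $f^*N_A$ has a global section, which means that $f$ factors through $\beta A$. After discarding components of $A$, the morphism $\cc{E}\to\beta A$ is surjective. Thus the surjective pairs with finitely generated groupoid are cofinal, and theorem \ref{fg} applies.
\end{proof}

If $\cc{E}$ is connected and has a point, the vertex groups at this point form the \emph{fundamental progroup} $P$, which is equivalent to $\pi_1(\cc{E})$. The set $\Hom(P,K)$ is the set of isomorphism classes of $K$-torsors with a chosen element in the stalk. For a connected second countable space the groups of $P$ can be taken countable, since a cocycle on a countable open cover takes only countably many values.

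\begin{theorem}\label{sharp}
Let $\cc{E}$ be a connected pointed topos whose fundamental progroup $P$ consists of countable groups.

1. The groupoid $\mbf{G}(\cc{E})$ represents torsors canonically if and only if $P$ is Mittag-Leffler or pro-finitely generated.

2. If $P$ is indexed by $\bb{N}$ and satisfies neither condition, then no prodiscrete groupoid represents the torsors of $\cc{E}$.
\end{theorem}
\begin{proof}
1. This is theorem \ref{dichotomy}.

2. Suppose that one does. By proposition \ref{replace}, there are a progroupoid $G$ and pseudonatural equivalences $\Tors^K(\beta G)\simeq\Tors^K(\cc{E})$. They preserve the trivial torsor, by naturality for $1\to K$. Counting its automorphisms for $K=\bb{Z}/2$, we see that $\beta G$ is connected. By \ref{facts}, 3, each $G_i$ is connected, and so is equivalent to a group. The composite
$$\pro[G,K]\xrightarrow{\ \Phi_K\ }\Tors^K(\beta G)\simeq\Tors^K(\cc{E})\simeq\pro[P,K]$$
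is full and faithful, by proposition \ref{sections}. By the Yoneda lemma it is the functor $u^*$ of composition with a morphism $u\colon P\to G$. The image of the base point is a coherent choice of base objects in the $G_i$. So we may assume that $G$ is a progroup and that $u$ is a morphism of progroups.

Fix an index $n$ of $G$. For large $m$, the morphism $u$ gives compatible homomorphisms $P_m\to G_n$. Let $C_m$ be their images. Every $H^n_l$ contains some $C_m$. We claim that, conversely, every $C_m$ contains some $H^n_l$.

To see this, let $K=G_n*_{C_m}G_n$. The two inclusions $\iota_1,\iota_2\colon G_n\to K$ agree exactly on $C_m$. So the element $1\in K$ is a morphism $u^*\iota_1\to u^*\iota_2$. Since $u^*$ is full, it is also a morphism $\iota_1\to\iota_2$ in $\pro[G,K]$. This means that $\iota_1$ and $\iota_2$ agree on some $H^n_l$, and the claim follows.

In particular, every morphism from $G$ to a group factors through a countable group. Replacing $G$ by an isomorphic progroup, we may assume that all the $G_n$ are countable. The claim, applied to this new system, provides the sets $\Lambda_n$ required in proposition \ref{many}, 2.

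Every torsor of $\cc{E}$ is induced from one of the countably many canonical $P_m$-torsors. By pseudonaturality, every torsor of $\beta G$ is also induced from a member of a countable set. By proposition \ref{many}, 2, $G$ is Mittag-Leffler or pro-finitely generated. Then $G$ is recoverable, and $u^*$ is an equivalence for every $K$. The $K$-equivariant map $\Hom(G,K)\to\Hom(P,K)$ thus induces an equivalence of conjugation groupoids, so it is bijective. Hence $u$ is an isomorphism, which contradicts the hypothesis on $P$.
\end{proof}

\begin{example}\label{wedge}
Let $\Sigma$ be the dyadic solenoid, and let $W$ be the half-line $[0,\infty)$ with a circle attached at each positive integer. Let $B$ be obtained by identifying $0\in W$ with a point of $\Sigma$. This is a connected, locally compact, separable metrizable space.

The fundamental progroup of $\Sigma$ is $(2^n\bb{Z})_n$, by continuity of shape for inverse limits of compact Hausdorff spaces (\cite{H}, section 2). That of $W$ is a free group $F$ of countably infinite rank. Sheaves glue along the closed cover $B=\Sigma\cup W$, so a pointed torsor on $B$ is a pair of pointed torsors on $\Sigma$ and $W$. Hence the fundamental progroup of $B$ is
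$$P_n=2^n\bb{Z}*F .$$
The retraction $P_0\to\bb{Z}$ shows that it is not Mittag-Leffler. The retraction $P_0\to F$ shows that it is not pro-finitely generated. By theorem \ref{sharp}, no prodiscrete groupoid represents the torsors of $Sh(B)$, although one does for $Sh(\Sigma)$ and one does for $Sh(W)$. In particular, $\upsilon\colon\cc{E}\to\cc{G}(\cc{E})$ need not induce an equivalence of fundamental progroupoids.
\end{example}

Two questions are left open. Remark \ref{uncountable} shows that theorem \ref{dichotomy} must take another form for uncountable groups, and we do not know which. Also, theorem \ref{sharp}, 2, uses the lifting condition of definition \ref{fibred}, which ensures that the classifying topos of the limit is the limit of the classifying topoi. We do not know whether the torsors of every topos can be represented by a limit of discrete groupoids if that condition is given up.

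\end{document}
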